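# The semiclassical limit from the Gross–Pitaevskii equation in a random potential to the superfluid Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gross–Pitaevskii equation with a random potential describes a Bose–Einstein condensate in a disordered medium. In one dimension the linear equation is typically localized, whereas at positive density the nonlinear equation is expected to behave as a perfect fluid on large scales.

We prove this in one dimension, with disorder, interaction and dispersion all of order one on the microscopic scale. For every stationary ergodic potential that is bounded together with its derivatives, prepared solutions converge almost surely to solutions of a deterministic symmetric hyperbolic system. The limit holds for large data, for as long as the solution of that system is smooth and stays below the critical current. For the Anderson model, WKB data need no preparation and the error is $O(\sqrt\varepsilon)$ in probability.

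**Key words:** Gross–Pitaevskii equation; nonlinear Anderson model; WKB approximation; hydrodynamic limit; stochastic homogenization.

**MSC:** 35Q55; 35B27; 35R60; 81Q20.

## 1. Introduction

We consider the limit $\varepsilon\to0$ of the **disordered Gross–Pitaevskii equation**

$$
i\varepsilon\partial_t\psi^\varepsilon=-\frac{\varepsilon^2}{2}\partial_x^2\psi^\varepsilon+\big(V(x/\varepsilon)+W(t,x)\big)\psi^\varepsilon+|\psi^\varepsilon|^2\psi^\varepsilon,\qquad x\in\mathbb R, \tag{1.1}
$$

with nonzero density at infinity. Here:

- $V$ is a stationary ergodic random potential;
- $W\in C_c^\infty(\mathbb R^2;\mathbb R)$ is a slowly varying potential, possibly zero;
- $\rho^\varepsilon=|\psi^\varepsilon|^2$ is the density and $j^\varepsilon=\varepsilon\operatorname{Im}(\overline{\psi^\varepsilon}\partial_x\psi^\varepsilon)$ is the current.

For $W=0$, the variables $(\tau,y)=(t,x)/\varepsilon$ turn (1.1) into the **nonlinear Anderson model**

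$$
i\partial_\tau\Psi=-\tfrac12\partial_y^2\Psi+V(y)\Psi+|\Psi|^2\Psi, \tag{1.2}
$$

which contains no small parameter. The semiclassical limit of (1.1) is therefore the hydrodynamic limit of (1.2) on the Euler scale.

The expected limit is the system of **superfluid Euler equations** for the chemical potential $\mu$ and the current $j$,

$$
\partial_t n(\mu,j)+\partial_xj=0,\qquad \partial_tk(\mu,j)+\partial_x(\mu+W)=0. \tag{1.3}
$$

The functions $n$ and $k$ are the mean density and mean velocity of a steady flow through the medium. Hydrodynamic descriptions of this type are used in physics for optical lattices [18] and for disorder [9], and their validity in disorder has been tested numerically in [10]. To our knowledge there is no rigorous derivation for a random potential. The earlier mathematical work falls into two groups.

a) *WKB methods.* For $V=0$, convergence to the compressible Euler equations was proved by Grenier [13]; see [2, 20] for nonzero density at infinity. For periodic $V$, Carles, Markowich and Sparber [5] justify a two-scale WKB expansion when the nonlinearity carries a factor $\varepsilon$; see also [11]. In that regime the eikonal equation is the one of the linear problem.

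b) *Disordered systems.* Rigorous results on the dynamics of nonlinear Anderson models mostly show that localization survives a weak nonlinearity for long times; see [23] and the survey [8]. The ground state and superfluid fraction of a disordered condensate are studied in [17]. Euler equations have been derived for disordered harmonic chains by Bernardin, Huveneers and Olla [3]; see also [14]. There the microscopic and macroscopic equations are both linear.

We derive (1.3) from (1.1) with no smallness assumption on the disorder, the nonlinearity or the data. There are two obstacles. First, each spatial derivative of $V(x/\varepsilon)$ costs a factor $1/\varepsilon$, so the usual Sobolev estimates are lost. Second, the WKB state is accurate only up to the fluctuations of the medium. For independent disorder these have size $\varepsilon^{1/2}$ in the energy norm, which is exactly the size of a dark soliton. An energy estimate alone therefore cannot exclude vacuum. For a general ergodic potential there is no rate at all.

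We differentiate the equation in time only, and recover spatial regularity from the chemical potential and the current, which do not oscillate at leading order. We then construct an exact solution close to the WKB state by switching off the residual of that state during a short time interval. For the Anderson model this changes the initial datum by only $o(\varepsilon^{1/2})$, which is below the threshold for vacuum.

Several of the tools are known. Estimates on time derivatives go back to the bounded derivative principle [4] and are used for disordered chains in [3]. The relative energy method is due to Dafermos; see [12, 20] for quantum fluids. From the semiclassical analysis of Mauser, Möller and Yang [21] we use two techniques: a cross term in the top-order energy that cancels a loss of derivatives, and a bootstrap that uses convergence in a low norm to reach the full lifespan of the limit. The convexity argument in Lemma 1 is classical for Gelfand-type problems [6].

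## 2. Statement of the main result

The law $\mathbb P$ of $V$ is a translation invariant, ergodic Borel probability measure on $C^\infty(\mathbb R;\mathbb R)$ with compact support $\mathcal V$. In particular, $V$ and each of its derivatives are bounded uniformly over $\mathcal V$. No mixing condition is imposed.

The main example is the **Anderson potential**

$$
V(y)=\sum_{m\in\mathbb Z}\omega_m\,v(y-m-\theta). \tag{2.1}
$$

Here $v\in C_c^\infty(\mathbb R;\mathbb R)$, the $\omega_m$ are bounded, independent and identically distributed, and $\theta$ is independent of them and uniform on $[0,1]$.

### 2.1 WKB ansatz and formal limit

If $\psi=\sqrt\rho\,e^{iS/\varepsilon}$ does not vanish, put $u=\partial_xS$ and $U=(\rho,u)$. Then (1.1) becomes

$$
\partial_tU+\sigma\partial_x\mathcal Z(U)=F,\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad F=(0,-\partial_xW). \tag{2.2}
$$

The local chemical potential and the current are given by

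$$
\mathcal Z(U)=\Big(\frac{u^2}2+\rho+V(x/\varepsilon)-\frac{\varepsilon^2}{2}\frac{\partial_x^2\sqrt\rho}{\sqrt\rho},\ \rho u\Big). \tag{2.3}
$$

A steady flow $\Psi=a(y)\exp(-i\mu\tau+i\int^y j/a^2)$ of (1.2), with constant parameters $z=(\mu,j)$, satisfies

$$
G_z(a):=-\tfrac12a''+N_z(y,a)=0,\qquad N_z(y,a):=\frac{j^2}{2a^3}+a^3+(V(y)-\mu)a. \tag{2.4}
$$

By a *profile* we mean a smooth bounded function with positive infimum. Define

$$
\mu_c(j):=\inf\{\mu:\ \text{(2.4) has a profile solution for a.e. }V\},\qquad \Omega:=\{(\mu,j):\mu>\mu_c(j)\}.
$$

Thus $\Omega$ is the region below the critical current. For $z\in\Omega$, Lemma 1 provides a largest profile solution $\alpha(y;z)$. Set

$$
\mathsf U(y;z):=(\alpha^2,\ j\alpha^{-2}),\qquad \bar U(z)=(n(z),k(z)):=\mathbb E\,\mathsf U(0;z).
$$

With $Z=(\mu,j)$, system (1.3) reads $\partial_t\bar U(Z)+\sigma\partial_xZ=F$. It is symmetric hyperbolic on $\Omega$ by Lemma 2.

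Fix $Z_*=(\mu_*,j_*)\in\Omega$. A *subcritical solution* on $[0,T]$ is a solution $Z\in C^\infty([0,T]\times\mathbb R;\Omega)$ of (1.3) that equals $Z_*$ for large $|x|$. Every smooth $\Omega$-valued datum equal to $Z_*$ for large $|x|$ generates a unique such solution locally in time, in both time directions [16].

The steady state and the *WKB state* are

$$
U_*(x):=\mathsf U(x/\varepsilon;Z_*),\qquad U^\flat(t,x):=\mathsf U(x/\varepsilon;Z(t,x)).
$$

At time zero the WKB state corresponds to the wave function

$$
\psi_0^\varepsilon(x)=a_0^\varepsilon(x)\exp\Big(\frac i\varepsilon\int_0^x\frac{j(0,x')}{a_0^\varepsilon(x')^2}\,dx'\Big),\qquad a_0^\varepsilon(x)=\alpha(x/\varepsilon;Z(0,x)). \tag{2.5}
$$

### 2.2 Main results

For $w=(w_1,w_2)$ define

$$
\Lambda w:=(w_1,\varepsilon\partial_xw_1,w_2),\qquad \|w\|_X:=\|\Lambda w\|_{L^2},\qquad \|w\|_{X^\infty}:=\|\Lambda w\|_{L^\infty}.
$$

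We consider data with $U(0)\in U_*+H^\infty$ and $\inf\rho(0)>0$. They determine $\psi(0)$ up to a constant phase. Solutions of (1.1) are understood in the class $e^{-i\mu_*t/\varepsilon}\psi(0)+C([0,T];H^1)$, in which they are unique.

**Theorem 1 (Semiclassical limit in an ergodic medium).** *For almost every $V$, the following holds for all $W$ and $Z_*$ and for every subcritical solution $Z$ on an interval $[0,T]$.*

*(i) For small $\varepsilon$ there are nowhere vanishing solutions $\psi^\varepsilon$ of (1.1) on $[0,T]$, with hydrodynamic variables $U^\varepsilon=(\rho^\varepsilon,u^\varepsilon)$, such that*

$$
\sup_{0\le t\le T}\Big(\|U^\varepsilon-U^\flat\|_X+\|U^\varepsilon-U^\flat\|_{X^\infty}+\|\mathcal Z(U^\varepsilon)-Z\|_{L^\infty}\Big)\longrightarrow0.
$$

*For every $t$, $(\rho^\varepsilon,u^\varepsilon)(t)\rightharpoonup(n,k)(Z(t))$ weakly-$*$ in $L^\infty$.*

*(ii) If $W=0$ for $t\le0$ and $Z(0)=Z_*$, then $\psi^\varepsilon$ is the solution that starts from the steady state $U_*$.*

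*(iii) There are $\delta,C>0$, independent of $\varepsilon$, such that every datum with $\|U(0)-U^\varepsilon(0)\|_X\le\delta\varepsilon^{1/2}$ generates a nowhere vanishing solution satisfying*

$$
\sup_{0\le t\le T}\|U-U^\varepsilon\|_X\le C\|U(0)-U^\varepsilon(0)\|_X.
$$

**Theorem 2 (WKB data for the Anderson model).** *Let $V$ be given by (2.1), and let $Z=(\mu,j)$ be a subcritical solution on $[0,T]$. There are $c,C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $1\le\lambda\le\varepsilon^{-1/15}$, the following holds with probability at least $1-Ce^{-c\lambda^2}$. The solution of (1.1) with datum (2.5) does not vanish on $[0,T]\times\mathbb R$, and*

$$
\sup_{0\le t\le T}\Big(\|U^\varepsilon-U^\flat\|_X+\|j^\varepsilon-j\|_{L^2}\Big)\le C\lambda\varepsilon^{1/2}. \tag{2.6}
$$

*Almost surely, along $\varepsilon=1/N$ with $N\in\mathbb N$, the left side is $O(\sqrt{\varepsilon|\log\varepsilon|})$, and $(\rho^\varepsilon,u^\varepsilon)(t)\to(n,k)(Z(t))$ in $\mathcal D'(\mathbb R)$ for every $t$.*

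**Remark 1.** For $\mu<\mu_c(j)$ there is almost surely no steady flow bounded away from vacuum. The theorems thus cover the whole interior of the range in which such flows exist. If $v\ge0$ and $\sum_mv(\cdot-m)=1$ in (2.1), Lemma 2 gives

$$
\Omega=\big\{\mu>\operatorname{ess\,sup}\omega_0+\tfrac32|j|^{2/3}\big\}.
$$

**Remark 2.** The characteristic speeds of (1.3) are nonzero and have opposite signs. At $j=0$ they are $\pm c_s$, where

$$
c_s^2=\frac{n_s}{\partial_\mu n},\qquad n_s=\frac1{\mathbb E[\alpha^{-2}]}.
$$

Here $n_s$ is Leggett's superfluid density [19, 17]. Hence (1.2) transports mass of order $L$ over distances of order $L$ in times of order $L$. By contrast, for nontrivial disorder with $v$ supported in $[-\frac12,\frac12]$, the linear operator has pure point spectrum with exponentially decaying eigenfunctions [7].

**Remark 3.** The proof is one-dimensional and stops at the first shock or at $\partial\Omega$. It does not address the spreading of a wave packet of finite mass. For a general ergodic potential, the data in Theorem 1(i) are small corrections of (2.5), and we do not know whether the correction can be omitted.

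### 2.3 Organization of the article

Section 3 fixes notation. Section 4 constructs the steady flows and estimates the linearization of $\mathcal Z$. Section 5 contains the a priori estimate, and Section 6 the resulting existence and stability statements. The theorems are proved in Section 7, where the estimates are combined with averaging over the disorder.

## 3. Notations and useful identities

We write $\|\cdot\|_p$ for $L^p(\mathbb R)$ norms and $\langle\cdot,\cdot\rangle$ for the real $L^2$ product. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\mathbb P$, $W$, $Z$ and $T$. They never depend on $\varepsilon$, on the realization $V\in\mathcal V$, or on the parameter $\ell$ introduced below.

We extend $Z$ as a subcritical solution to $[-t_0,T]$, for some $0<t_0\le1$. Its range is a compact subset of $\Omega$. We fix a compact interval $I$ that contains the spatial supports of $Z-Z_*$ and $W$.

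Let $\Lambda^*p=(p_1-\varepsilon\partial_xp_2,\,p_3)$ be the adjoint of $\Lambda$, and set

$$
h(\rho,q,u):=\frac{q^2}{8\rho}+\frac{\rho u^2}2+\frac{\rho^2}2.
$$

Then

$$
\mathcal Z(U)=\Lambda^*\nabla h(\Lambda U)+(V(x/\varepsilon),0). \tag{3.1}
$$

The potential therefore disappears from differences and time derivatives of $\mathcal Z(U)$. For $w=(\rho\nu,w_2)$, the Hessian of $h$ satisfies

$$
h''(\Lambda U)(\Lambda w,\Lambda w)=\frac{\varepsilon^2\rho}4(\partial_x\nu)^2+\rho(\rho-u^2)\nu^2+\rho(w_2+u\nu)^2. \tag{3.2}
$$

We will use

$$
\langle g,\sigma\partial_xg\rangle=0,\qquad \|g\|_\infty^2\lesssim\|g\|_2\|\partial_xg\|_2. \tag{3.3}
$$

If $g=\Lambda^*p$, then $\|g\|_2^2=\langle p,\Lambda g\rangle$, and hence

$$
\|g\|_2\lesssim\|p\|_2+\varepsilon\|\partial_xg\|_2. \tag{3.4}
$$

## 4. Elliptic estimates

### 4.1 Steady flows

**Lemma 1.** *The set $\Omega$ is open. For $z\in\Omega$ and every $V\in\mathcal V$, equation (2.4) has a largest profile solution $\alpha(\cdot;z)$. It is measurable in $V$ and commutes with translations. The following bounds are uniform in $V$ and locally uniform in $z$.*

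*(i) The function $\alpha$ is smooth in $(y,z)$ with bounded derivatives, and $\alpha,\partial_\mu\alpha\ge c>0$. The operator $L_z:=-\frac12\partial_y^2+\partial_aN_z(y,\alpha)$ satisfies*

$$
L_z\alpha=2\alpha^3-2j^2\alpha^{-3},\qquad L_z\partial_\mu\alpha=\alpha,\qquad L_z\partial_j\alpha=-j\alpha^{-3}. \tag{4.1}
$$

*(ii) There is $\gamma>0$ with the following property. If $V_1,V_2\in\mathcal V$ agree outside $[y_0-r,y_0+r]$, the corresponding profiles satisfy*

$$
|\partial_z^\beta(\alpha_1-\alpha_2)(y;z)|\le C_{\beta,r}\,e^{-\gamma|y-y_0|}\qquad\text{for all }\beta.
$$

*Proof. Step 1: Existence.* Fix $z_0=(\mu_0,j_0)\in\Omega$. For some $\mu_1<\mu_0$, the equation $G_{(\mu_1,j_0)}(b)=0$ has a profile solution for almost every $V$. By ergodicity, almost every $V$ has a dense orbit in $\mathcal V$. Translating one such solution and applying the Arzelà–Ascoli theorem gives a solution $b$ for every $V\in\mathcal V$, with uniform bounds $c\le b\le C$. For $z$ in a neighbourhood of $z_0$,

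$$
G_z(b)=(\mu_1-\mu)b+\frac{j^2-j_0^2}{2b^3}\le-2c_0<0. \tag{4.2}
$$

Choose a constant $M>0$ with $M^2\ge\mu+\|V\|_\infty$ for all these $z$ and all $V\in\mathcal V$. It is a supersolution. Every profile subsolution $a$ satisfies $a''\ge2a(a^2-M^2)$ and is bounded, so $a\le M$.

Choose $\Gamma>0$ larger than $\partial_aN_z$ for $a\in[c,M]$. The iteration

$$
(-\tfrac12\partial_y^2+\Gamma)a_{m+1}=\Gamma a_m-N_z(y,a_m),\qquad a_0=M,
$$

decreases to a solution $\alpha\ge b$, which dominates all subsolutions with values in $[c,M]$. Repeating the construction with a smaller $c$ gives a solution above $\alpha$, hence equal to $\alpha$. So $\alpha$ is the largest profile solution.

The iterates depend continuously on $V$ and commute with translations. This proves measurability and covariance. Since all $z$ near $z_0$ admit a profile solution, $\Omega$ is open.

*Step 2: A maximum principle.* The function $N_z$ is convex in $a>0$. Hence every profile $a$ satisfies

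$$
L_z(a-\alpha)\le G_z(a). \tag{4.3}
$$

By (4.2), $L_z(\alpha-b)\ge2c_0$. For a small constant $\kappa>0$, the function $\phi=\alpha-b+\kappa$ therefore satisfies $\phi\ge\kappa$ and $L_z\phi\ge c_0$.

Conjugating $L_z$ by $\phi$ gives an operator whose zeroth-order coefficient has a positive lower bound. Thus $L_z$ obeys the maximum principle on $C_b^2(\mathbb R)$. It is an isomorphism $C_b^{m+2}\to C_b^m$ for each $m$, with uniformly bounded inverse.

*Step 3: Smoothness.* Apply (4.3) to $a=\alpha(\cdot;z')$ and use the maximum principle. This gives $\alpha(\cdot;z')-\alpha(\cdot;z)\le C|z-z'|$, and we may exchange $z$ and $z'$. So $\alpha$ is continuous in $z$ with values in $C_b$, and by (2.4) with values in each $C_b^m$.

The implicit function theorem now gives smoothness. Differentiating (2.4) gives the uniform bounds and the last two identities in (4.1). The first identity follows directly from (2.4). Comparing $\partial_\mu\alpha$ with a small positive constant gives its lower bound.

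*Step 4: Locality.* Let $L_z$ be the operator associated with $V_1$. By (4.3),

$$
L_z(\alpha_2-\alpha_1)\le(V_1-V_2)\alpha_2.
$$

For $\varphi=\exp(-2\gamma\sqrt{1+|y-y_0|^2})$ and $\gamma$ small, we have $L_z(\phi\varphi)\ge c_0\varphi/2$. The maximum principle and the symmetry between $V_1$ and $V_2$ give $|\alpha_2-\alpha_1|\le C_r\varphi$. Interpolation in $z$ with the bounds on the derivatives of order $2|\beta|$ proves (ii). ∎

**Lemma 2.** *The matrix $\nabla_z\bar U$ is symmetric and positive definite on $\Omega$. With $V_+:=\max_{V\in\mathcal V}V(0)$ we have*

$$
\mu_c(j)\le V_++\tfrac32|j|^{2/3},
$$

*and equality holds if $\mathcal V$ contains the constant potential $V_+$.*

*Proof.* For $\zeta\in\mathbb R^2$ put $\alpha_\zeta=\zeta\cdot\nabla_z\alpha$. By (4.1),

$$
\zeta'\cdot\nabla_z\bar U\,\zeta=2\mathbb E[\alpha_\zeta L_z\alpha_{\zeta'}]+\zeta_2\zeta_2'\,\mathbb E[\alpha^{-2}].
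$$

Stationarity allows integration by parts under $\mathbb E$, so this form is symmetric. With $\phi=\partial_\mu\alpha$, it also gives

$$
\mathbb E[\alpha_\zeta L_z\alpha_\zeta]=\mathbb E\Big[\tfrac12\phi^2\big(\partial_y(\alpha_\zeta/\phi)\big)^2+\frac\alpha\phi\,\alpha_\zeta^2\Big].
$$

This is nonnegative, and it is positive if $\zeta_2=0\ne\zeta_1$. Positive definiteness follows.

For the second statement, note that

$$
\inf_{a>0}\Big(\frac{j^2}{2a^4}+a^2\Big)=\tfrac32|j|^{2/3}.
$$

If $\mu>V_++\frac32|j|^{2/3}$, some positive constant is a subsolution, and the iteration in Lemma 1 gives a profile solution. If $\mu<V_++\frac32|j|^{2/3}$ and $V\equiv V_+$, a profile solution would satisfy $a''\ge c>0$, which is impossible. Since points of $\Omega$ admit solutions for every $V\in\mathcal V$, this proves equality. ∎

### 4.2 The linearized operator

**Lemma 3.** *There is $\delta_*>0$ such that the following holds for small $\varepsilon$ and every $t\in[-t_0,T]$. Let $A(x)$ be a symmetric $3\times3$ matrix field with $\|A-h''(\Lambda U^\flat(t))\|_\infty\le\delta_*$. Then, for $w\in H^1\times L^2$,*

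$$
\langle A\Lambda w,\Lambda w\rangle\gtrsim\|w\|_X^2. \tag{4.4}
$$

*If moreover $\Lambda^*(A\Lambda w+B)=g$, then*

$$
\|w\|_{X^\infty}\lesssim\|g\|_\infty+\|B\|_\infty. \tag{4.5}
$$

*Proof.* It suffices to prove (4.4) for $A=h''(\Lambda U^\flat)$. Write $U^\flat=(\rho,u)$ and

$$
\mathcal L\nu:=-\frac{\varepsilon^2}4\partial_x(\rho\partial_x\nu)+\rho(\rho-u^2)\nu.
$$

If $Z\equiv z$ is constant, the first identity in (4.1) gives $\mathcal L\nu=\frac12\alpha L_z(\alpha\nu)$ in the variable $y$. In general, derivatives that fall on $Z$ carry a factor $\varepsilon$. Hence

$$
\nu_0:=(\partial_\mu\alpha/\alpha)(x/\varepsilon;Z(t,x))\quad\text{satisfies}\quad\mathcal L\nu_0=\tfrac12\rho+O(\varepsilon)\gtrsim1.
$$

Since $\nu_0\sim1$ and $\varepsilon\partial_x\nu_0=O(1)$,

$$
\langle\mathcal L\nu,\nu\rangle=\int\frac{\varepsilon^2\rho\nu_0^2}4\Big(\partial_x\frac\nu{\nu_0}\Big)^2+\frac{\mathcal L\nu_0}{\nu_0}\nu^2\,dx\gtrsim\|\nu\|_2^2+\|\varepsilon\partial_x\nu\|_2^2.
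$$

Together with (3.2), this proves (4.4).

For (4.5) we use an exponential weight as in [1]. Put $\Theta=\|g\|_\infty+\|B\|_\infty$ and $\varphi=e^{-\kappa|x-x_0|/\varepsilon}$. Test the equation with $\varphi^2w$ and use the identity

$$
A\Lambda w\cdot\Lambda(\varphi^2w)=A\Lambda(\varphi w)\cdot\Lambda(\varphi w)-A_{22}(\varepsilon w_1\partial_x\varphi)^2.
$$

For a small fixed $\kappa$, (4.4) gives

$$
\|\varphi w\|_X\lesssim\Theta\|\varphi\|_2\lesssim\Theta\varepsilon^{1/2}.
$$

Thus $\Lambda w$ and $p:=A\Lambda w+B$ have mean square $O(\Theta^2)$ on $[x_0-\varepsilon,x_0+\varepsilon]$. The equation reads

$$
\varepsilon\partial_xp_2=p_1-g_1,\qquad p_3=g_2.
$$

Sobolev's inequality on this interval gives $|w_1|+|p_2|+|p_3|\lesssim\Theta$ there. The lower right $2\times2$ block of $A$ is close to $\operatorname{diag}(1/(4\rho),\rho)$, so it is uniformly invertible. Solving for $(\varepsilon\partial_xw_1,w_2)$ proves (4.5). ∎

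From now on $\varepsilon$ is small enough for Lemma 3 to apply.

## 5. Energy estimate

By (2.4), $\mathcal Z(U^\flat)=Z+\varepsilon(e,0)$, where $e$ collects the terms in which a derivative falls on $Z$. The residual of the WKB state is

$$
R:=\partial_tU^\flat+\sigma\partial_x\mathcal Z(U^\flat)-F=f+\varepsilon\partial_x(0,e), \tag{5.1}
$$

where

$$
f:=\big(\nabla_z\mathsf U(x/\varepsilon;Z)-\nabla_z\bar U(Z)\big)\partial_tZ.
$$

By Lemma 1, the functions $e$, $R$ and $\partial_tU^\flat$ are supported in $I$, and all their derivatives $\partial_t^m(\varepsilon\partial_x)^{m'}$ are $O(1)$.

The residual is small only in a weak sense. To measure it, let $0<s\le1$ and define

$$
K_s(x):=e^{-x/s}\mathbf 1_{x>0},\qquad P_s:=K_s*R,\qquad \eta_s:=\varepsilon+\|P_s\|_{H^2(-t_0,T;L^2)}.
$$

Then $R=s^{-1}P_s+\partial_xP_s$. By Plancherel's theorem, $\|\partial_xP_s\|_2\le\|R\|_2$ and $\eta_s\le\eta_1$. Consequently,

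$$
\sup_t\big(\|P_s\|_X+\|\partial_tP_s\|_2\big)\lesssim\eta_s. \tag{5.2}
$$

Let $0<\ell\le t_0$. Put $\chi(t)=\chi_0(t/\ell)$, where $\chi_0$ is smooth and nondecreasing, equals $0$ on $(-\infty,-\frac12]$, and equals $1$ on $[0,\infty)$. Consider the problem

$$
\partial_tU+\sigma\partial_x\mathcal Z(U)=F+(1-\chi)R,\qquad U(-\ell)=U^\flat(-\ell). \tag{5.3}
$$

The WKB state solves it for $t\le-\ell/2$, and for $t\ge0$ the equation is (2.2). The differences

$$
D:=U-U^\flat,\qquad Y:=\mathcal Z(U)-\mathcal Z(U^\flat)
$$

satisfy

$$
\partial_tD+\sigma\partial_xY=-\chi R. \tag{5.4}
$$

All solutions in this section are smooth in time with values in $U_*+H^\infty$.

Fix $\delta_0<\frac14\inf\rho^\flat$ so small that Lemma 3 applies to $h''(\xi)$ whenever $\|\xi-\Lambda U^\flat\|_\infty\le\delta_0$. It will be decreased once more in Lemma 4.

**Proposition 1.** *Suppose that $\eta_1\le\ell^3$ and that $U$ solves (5.3) on $[-\ell,T']$, where $T'\le T$. Assume that on this interval*

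$$
\|D\|_{X^\infty}\le\delta_0,\qquad \|\partial_tD\|_X+\|\partial_tD\|_{X^\infty}\le1. \tag{5.5}
$$

*Then, on the same interval,*

$$
\|D\|_X\lesssim\eta_1,\qquad \|D\|_{X^\infty}+\|Y\|_\infty\lesssim\eta_1^{1/2}, \tag{5.6}
$$

$$
\|\partial_tD\|_X+\|\partial_tD\|_{X^\infty}\lesssim(\eta_1/\ell^3)^{1/4}. \tag{5.7}
$$

*For $t\le0$ we also have $\|D(t)\|_X\lesssim\eta_\ell$.*

The proof combines an estimate of $D$ (Lemma 5), an estimate of $\partial_t^2U$ (Lemma 6), and Lemma 3.

### 5.1 Preliminary estimates

**Lemma 4.** *Let $U$ and $\tilde U$ solve (2.2) with right-hand sides $F'$ and $\tilde F'$ in place of $F$. Assume that*

$$
\|\tilde U-U^\flat\|_{X^\infty}\le\delta_0,\qquad \|\partial_t\tilde U\|_{X^\infty}\lesssim1,\qquad \|\rho-\tilde\rho\|_\infty\le\delta_0.
$$

*With $\xi=\Lambda U$ and $\tilde\xi=\Lambda\tilde U$, put*

$$
\mathcal H:=\int h(\xi)-h(\tilde\xi)-\nabla h(\tilde\xi)\cdot(\xi-\tilde\xi)\,dx.
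$$

*If $\delta_0$ is small enough, then $\mathcal H\sim\|U-\tilde U\|_X^2$ and*

$$
\frac{d\mathcal H}{dt}=\langle\mathcal Z(U)-\mathcal Z(\tilde U),F'-\tilde F'\rangle+O(\|U-\tilde U\|_X^2).
$$

*Proof.* Put $d=\xi-\tilde\xi$. The function $h$ is a polynomial of degree two in $(q,u)$ with coefficients smooth in $\rho>0$. Therefore, without any bound on $d_2$ or $d_3$,

$$
h(\xi)-h(\tilde\xi)-\nabla h(\tilde\xi)\cdot d=\tfrac12h''(\tilde\xi)(d,d)+O(|d_1||d|^2),
$$

$$
Q:=\nabla h(\xi)-\nabla h(\tilde\xi)-h''(\tilde\xi)d=O(|d|^2).
$$

The first formula and (4.4) give the equivalence. By (3.1),

$$
\frac{d\mathcal H}{dt}=\langle\mathcal Z(U)-\mathcal Z(\tilde U),\partial_t(U-\tilde U)\rangle+\langle Q,\partial_t\tilde\xi\rangle.
$$

Insert the two equations. The flux term vanishes by (3.3). ∎

**Lemma 5.** *Under (5.5), $\|D\|_X\lesssim\eta_1$. For $t\le0$, $\|D\|_X\lesssim\eta_\ell$.*

*Proof.* By (3.1),

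$$
Y=\Lambda^*(A\Lambda D),\qquad A:=\int_0^1h''(\Lambda U^\flat+r\Lambda D)\,dr. \tag{5.8}
$$

Lemma 4 with $\tilde U=U^\flat$ gives

$$
\frac{d\mathcal H}{dt}=-\chi\langle Y,R\rangle+O(\|D\|_X^2).
$$

Let $s\in\{\ell,1\}$ and $P=P_s$. Insert $R=s^{-1}P+\partial_xP$ and integrate by parts. Then (5.4) and (3.3) give

$$
-\langle Y,R\rangle=-\langle\partial_tD,\sigma P\rangle-s^{-1}\langle Y+\chi\sigma P,P\rangle.
$$

We absorb the first term into the energy and obtain

$$
\frac d{dt}\big(\mathcal H+\chi\langle D,\sigma P\rangle\big)=\langle D,\sigma\partial_t(\chi P)\rangle-\frac\chi s\langle Y+\chi\sigma P,P\rangle+O(\|D\|_X^2).
$$

By (5.8) and (5.2), $|\langle Y,P\rangle|\lesssim\|D\|_X\eta_s$. For a large constant $C_1$, the functional

$$
\mathcal G:=\mathcal H+\chi\langle D,\sigma P\rangle+C_1\eta_s^2
$$

therefore satisfies

$$
\mathcal G\sim\|D\|_X^2+\eta_s^2,\qquad \frac{d\mathcal G}{dt}\lesssim(s^{-1}+\chi')\mathcal G.
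$$

We have $D(-\ell)=0$ and $\int\chi'\,dt=1$. Apply Gronwall's inequality with $s=1$ on the whole interval, and with $s=\ell$ on its part in $[-\ell,0]$. ∎

**Lemma 6.** *Under (5.5), $\|\partial_t^2U\|_X\lesssim\ell^{-1}$.*

*Proof.* Write $\xi=\Lambda U$ and $F'=F+(1-\chi)R$, and denote time derivatives by subscripts. By (5.5), $\xi$ stays in a fixed compact subset of $\{\rho>0\}$, and $\xi_t$ is bounded in $L^2\cap L^\infty$. From (3.1),

$$
\mathcal Z(U)_{tt}=\Lambda^*\big(h''\xi_{tt}+h'''(\xi_t,\xi_t)\big).
$$

Differentiate (5.3) twice in time and pair with $\mathcal Z(U)_{tt}$. By (3.3),

$$
\int h''(\xi_{tt},\xi_{ttt})+h'''(\xi_t,\xi_t,\xi_{ttt})\,dx=\langle\mathcal Z(U)_{tt},F'_{tt}\rangle.
$$

The second term on the left contains one derivative too many. We remove it by a cross term in the energy:

$$
\mathcal E:=C_2+\int\tfrac12h''(\xi_{tt},\xi_{tt})+h'''(\xi_t,\xi_t,\xi_{tt})\,dx.
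$$

For large $C_2$, (4.4) gives $\mathcal E\sim1+\|U_{tt}\|_X^2$. Moreover,

$$
\begin{aligned}
\frac{d\mathcal E}{dt}&=\langle\mathcal Z(U)_{tt},F'_{tt}\rangle+\int\tfrac52h'''(\xi_t,\xi_{tt},\xi_{tt})+h''''(\xi_t,\xi_t,\xi_t,\xi_{tt})\,dx\\
&\lesssim\mathcal E^{1/2}\|F'_{tt}\|_X+\mathcal E.
\end{aligned}
$$

Since $\chi=0$ near $-\ell$, the equation gives $U_{tt}(-\ell)=U^\flat_{tt}(-\ell)$. Hence $\mathcal E(-\ell)\lesssim1$. Also $\int_{-\ell}^T\|F'_{tt}\|_X\,dt\lesssim\ell^{-1}$. Gronwall's inequality for $\mathcal E^{1/2}$ proves the lemma. ∎

### 5.2 Proof of Proposition 1

Write $\eta=\eta_1$, so that $\varepsilon\le\eta\le\ell^3\le1$. Lemma 5 gives the two bounds on $\|D\|_X$. Equation (5.4), assumption (5.5) and Lemma 6 convert time derivatives into space derivatives:

$$
\|\partial_xY\|_2\lesssim1,\qquad \|\partial_xY_t\|_2\lesssim\ell^{-1}. \tag{5.9}
$$

*Step 1: Uniform bound on $D$.* By (5.8), (3.4) and (5.9), $\|Y\|_2\lesssim\eta$. Hence $\|Y\|_\infty\lesssim\eta^{1/2}$ by (3.3). Applying (4.5) to (5.8) completes the proof of (5.6).

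*Step 2: Energy bound on $D_t$.* Differentiating (3.1) gives

$$
Y_t=\Lambda^*\big(h''(\Lambda U)\Lambda D_t+B\big),\qquad B:=\big(h''(\Lambda U)-h''(\Lambda U^\flat)\big)\Lambda U^\flat_t. \tag{5.10}
$$

By (5.6), $\|B\|_2\lesssim\eta$ and $\|B\|_\infty\lesssim\eta^{1/2}$. Then (3.4) and (5.9) give

$$
\|Y_t\|_2\lesssim\|D_t\|_X+\eta/\ell. \tag{5.11}
$$

In particular, $\|Y_t\|_{H^1}\lesssim\ell^{-1}$. On the other hand, (5.4) can be written as

$$
D_t=-\partial_x(\sigma Y+\chi P_1)-\chi P_1,
$$

so $\|D_t\|_{H^{-1}}\lesssim\eta$. Pairing (5.10) with $D_t$ and using (4.4), we obtain

$$
\|D_t\|_X^2\lesssim|\langle Y_t,D_t\rangle|+\|B\|_2\|D_t\|_X\lesssim\eta/\ell.
$$

*Step 3: Uniform bound on $D_t$.* Now (5.11) gives $\|Y_t\|_2\lesssim(\eta/\ell)^{1/2}$. By (3.3) and (5.9),

$$
\|Y_t\|_\infty\lesssim(\eta/\ell)^{1/4}\ell^{-1/2}=(\eta/\ell^3)^{1/4}.
$$

Applying (4.5) to (5.10) proves (5.7). ∎

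## 6. Existence and stability of solutions

**Lemma 7.** *Fix $\varepsilon$. Let $F'$ be smooth and supported in $x\in I$, and let $U_1\in U_*+H^\infty$ satisfy $\inf\rho_1>0$. The problem*

$$
\partial_tU+\sigma\partial_x\mathcal Z(U)=F',\qquad U(t_1)=U_1,
$$

*has a local solution that is smooth in time with values in $U_*+H^\infty$. It continues for as long as $\rho$ and $1/\rho$ remain bounded. On time intervals where $F'=F$, it comes from a solution of (1.1).*

*Proof.* Put $\mathcal W=-\int_{-\infty}^xF_2'\,dx'$. Away from vacuum, the system is the hydrodynamic form of

$$
i\varepsilon\partial_t\psi=-\frac{\varepsilon^2}2\partial_x^2\psi+\big(V(x/\varepsilon)+\mathcal W+|\psi|^2\big)\psi+\frac{i\varepsilon F_1'}{2\bar\psi}.
$$

This is (1.1) when $F'=F$. Let $\psi_1$ be a wave function with hydrodynamic variables $U_1$, and set

$$
\psi_{\rm ref}:=\psi_1\exp\Big(-\frac i\varepsilon\int_{t_1}^t(\mu_*+\mathcal W)\,dt'\Big).
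$$

All derivatives of $\psi_{\rm ref}$ are bounded on bounded time intervals. It solves the equation up to an error in $H^\infty$, because $\mathcal Z(U_1)-Z_*\in H^\infty$ and both $\partial_x\mathcal W$ and $F_1'$ have compact support.

Thus $\psi-\psi_{\rm ref}$ solves a semilinear Schrödinger equation whose nonlinearity is smooth where $\psi\ne0$. Duhamel's formula and contraction give a unique local solution in $H^m$ for every $m\ge1$. Moser's estimates and Gronwall's inequality bound these norms for as long as $|\psi|^{\pm1}$ are bounded. ∎

**Proposition 2.** *There are $\delta_1,\delta_2>0$, independent of $\varepsilon$, $\ell$ and $V\in\mathcal V$, such that the following holds whenever $\eta_1\le\delta_1\ell^3$.*

*(i) Problem (5.3) has a solution $\tilde U$ on $[-\ell,T]$ that satisfies (5.5) and all conclusions of Proposition 1.*

*(ii) If $U_0\in U_*+H^\infty$ and $\|U_0-\tilde U(0)\|_X\le\delta_2\varepsilon^{1/2}$, then the solution $U$ of (2.2) with datum $U_0$ exists on $[0,T]$. It satisfies $\rho\sim1$ and*

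$$
\sup_{0\le t\le T}\|U-\tilde U\|_X\lesssim\|U_0-\tilde U(0)\|_X.
$$

*Proof.* (i) Lemma 7 gives a local solution, with $D=\partial_tD=0$ at $t=-\ell$. If $\delta_1$ is small, (5.6) and (5.7) improve both inequalities in (5.5) by a factor of two. The first of them bounds $\rho$ and $1/\rho$. By continuity and Lemma 7, the solution reaches $T$ and (5.5) holds throughout.

(ii) For as long as $\|\rho-\tilde\rho\|_\infty\le\delta_0$, Lemma 4 applies with $F'=\tilde F'=F$. Gronwall's inequality gives the stated bound. By (3.3),

$$
\|\rho-\tilde\rho\|_\infty\lesssim\varepsilon^{-1/2}\|U-\tilde U\|_X\lesssim\delta_2.
$$

For small $\delta_2$, this is at most $\delta_0/2$, both initially and at later times. We conclude by continuity and Lemma 7. ∎

## 7. Semiclassical limit

It remains to estimate $\eta_s$. Put $\mathfrak H=H^2(-t_0,T;L^2)$. We have $\|K_s*\partial_xg\|_2\le\|g\|_2$, so (5.1) gives

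$$
\eta_s\lesssim\varepsilon+\|K_s*f\|_{\mathfrak H}. \tag{7.1}
$$

For $m\le2$, each component of $\partial_t^mf$ is a finite sum of components of terms

$$
b(t,x)\big(\partial_z^\beta\mathsf U(x/\varepsilon;Z(t,x))-\partial_z^\beta\bar U(Z(t,x))\big), \tag{7.2}
$$

where $b$ is smooth, deterministic and supported in $I$.

### 7.1 Ergodic potentials

*Proof of Theorem 1.* By Birkhoff's theorem there is a set of potentials of probability one on which

$$
\partial_z^\beta\mathsf U(\cdot/\varepsilon;z)\rightharpoonup\partial_z^\beta\bar U(z)\qquad\text{weakly-}*\text{ in }L^\infty
$$

for all $\beta$ and all rational $z\in\Omega$. This set does not depend on $W$, $Z_*$ or $Z$. Fix $V$ in it.

By Lemma 1, the functions involved are equicontinuous in $z$. Approximating $Z(t,\cdot)$ uniformly by step functions with rational values, we find that for every $t$,

$$
U^\flat(t)\rightharpoonup\bar U(Z(t)), \tag{7.3}
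$$

and that the terms (7.2) tend weakly to zero. Convolution with $K_1$ is compact from $L^2(I)$ to $L^2(\mathbb R)$. By (7.1) and dominated convergence in $t$, $\eta_1\to0$.

Take $\ell=t_0$. Proposition 2 applies for small $\varepsilon$, and we let $U^\varepsilon$ be the restriction of $\tilde U$ to $[0,T]$. By Lemma 7 it comes from a solution of (1.1). Part (i) follows from (5.6), (7.3) and $\mathcal Z(U^\flat)=Z+O(\varepsilon)$.

In case (ii), the extension of $Z$ to negative times is $Z_*$. Then $F=R=0$ for $t\le0$, so $\tilde U(0)=U_*$. Part (iii) is Proposition 2(ii). ∎

### 7.2 The Anderson potential

**Lemma 8.** *For the potential (2.1), for $\varepsilon\le s\le1$ and for $\lambda>0$,*

$$
\mathbb P\big(\eta_s>\lambda\sqrt{\varepsilon s}\big)\le Ce^{-c\lambda^2}.
$$

*Proof.* We condition on $\theta$. All constants below are uniform in $\theta$, and $\mathbb E_\omega$ denotes the average over $(\omega_m)$. Put $\Phi=K_s*f\in\mathfrak H$.

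The function $\mathbb E_\omega\partial_z^\beta\mathsf U(y;z)-\partial_z^\beta\bar U(z)$ is 1-periodic in $y$ with mean zero. It therefore has a periodic primitive in $y$, which is smooth in $z$. Thus the $\omega$-average of (7.2) has the form $\varepsilon\partial_xg_1+\varepsilon g_2$, with $g_1,g_2$ bounded and supported in $I$. It follows that

$$
\|\mathbb E_\omega\Phi\|_{\mathfrak H}\lesssim\varepsilon\le\sqrt{\varepsilon s}.
$$

By Lemma 1(ii), changing a single $\omega_m$ changes (7.2) by at most $C\mathbf 1_I(x)e^{-\gamma|x/\varepsilon-m|}$. The $L^1$ norm of this function is $O(\varepsilon e^{-\gamma d_m/2})$, where $d_m=\operatorname{dist}(m,I/\varepsilon)$. Since $\|K_s\|_2\le s^{1/2}$, Young's inequality shows that $\Phi$ changes in $\mathfrak H$ by at most

$$
c_m=C\varepsilon s^{1/2}e^{-\gamma d_m/2},\qquad\text{where}\qquad\sum_mc_m^2\lesssim\varepsilon s.
$$

Orthogonality of martingale differences gives $\mathbb E_\omega\|\Phi-\mathbb E_\omega\Phi\|_{\mathfrak H}^2\lesssim\varepsilon s$. Hence $\mathbb E_\omega\|\Phi\|_{\mathfrak H}\lesssim\sqrt{\varepsilon s}$.

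McDiarmid's inequality [22] states that a real function of independent variables with bounded differences $c_m$ exceeds its mean by $r$ with probability at most $\exp(-2r^2/\sum c_m^2)$. Apply it to $\|\Phi\|_{\mathfrak H}$ and use (7.1). ∎

*Proof of Theorem 2.* Take $\ell=\varepsilon^{1/7}$, which is at most $t_0$ for small $\varepsilon$. By Lemma 8, with probability at least $1-Ce^{-c\lambda^2}$,

$$
\eta_1\le\lambda\varepsilon^{1/2},\qquad \eta_\ell\le\lambda\varepsilon^{1/2+1/14}.
$$

On this event, since $\lambda\le\varepsilon^{-1/15}$,

$$
\frac{\eta_1}{\ell^3}\le\lambda\varepsilon^{1/14}\le\varepsilon^{1/210},\qquad \frac{\eta_\ell}{\varepsilon^{1/2}}\le\varepsilon^{1/210}.
$$

For small $\varepsilon$, the first bound allows us to apply Proposition 2(i). It gives a solution $\tilde U$ with

$$
\sup_{0\le t\le T}\|\tilde U-U^\flat\|_X\lesssim\lambda\varepsilon^{1/2},\qquad \|\tilde U(0)-U^\flat(0)\|_X\lesssim\eta_\ell.
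$$

By the second bound, the datum $U_0=U^\flat(0)$ satisfies the hypothesis of Proposition 2(ii). Hence the solution with datum (2.5) does not vanish, and

$$
\sup_{0\le t\le T}\|U^\varepsilon-U^\flat\|_X\lesssim\eta_\ell+\eta_1\lesssim\lambda\varepsilon^{1/2}.
$$

Since $j=\rho^\flat u^\flat$, we have

$$
j^\varepsilon-j=\rho^\varepsilon(u^\varepsilon-u^\flat)+(\rho^\varepsilon-\rho^\flat)u^\flat.
$$

The factors $\rho^\varepsilon$ and $u^\flat$ are uniformly bounded, so (2.6) follows.

Finally, take $\varepsilon=1/N$ and $\lambda=C_3\sqrt{\log N}$ with $C_3$ large. The Borel–Cantelli lemma gives the almost sure rate, and (7.3) gives the convergence in $\mathcal D'(\mathbb R)$. ∎
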